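\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tw}{tw}

\title{Higher dimensional isoperimetric inequalities for the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

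\begin{document}

\begin{abstract}
The curve complex of a surface is homotopy equivalent to a wedge of spheres of some dimension $d$. We show that it satisfies a linear isoperimetric inequality for $k$-cycles whenever $1 \leq k < d$. It also satisfies an isoperimetric inequality for every $k>d$, but none for $k=d$ if the surface has a puncture and genus at least two. The main step is to cover the hull of finitely many markings, close to each other in the curve graph, by uniform neighborhoods of boundedly many product regions.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Putman, Webb \cite{Webb} proved that a loop in a simply connected curve complex bounds a disc with linearly many triangles. The corresponding statement is false for many related hyperbolic complexes. In almost all arc complexes, disc complexes and free splitting complexes \cite{Webb}, and in the free factor complex \cite{Gupta}, loops of length four can require arbitrarily many triangles.

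The curve complex is highly connected, so one can ask the same question for cycles of any dimension. To our knowledge, it was not known whether the size of a filling of a $2$-cycle is bounded by any function of the size of the cycle. In this article, we prove a linear bound in the whole range of connectivity and show that, in general, this range cannot be extended.

Let $S = S_{g,p}$ be a connected orientable surface of genus $g$ with $p$ punctures and $3g-3+p \geq 2$. The curve complex $\CC = \CC(S)$ has a vertex for each isotopy class of essential simple closed curves on $S$, and a simplex for each set of classes with disjoint representatives. Harer \cite{Harer} showed that $\CC$ is homotopy equivalent to a wedge of spheres of dimension
\[
d = d(S) = \begin{cases} p-4 & \text{if } g = 0,\\ 2g-2 & \text{if } p = 0,\\ 2g-3+p & \text{if } g,p > 0.\end{cases}
\]
We use simplicial chains with integer coefficients, and $\|z\|$ denotes the number of simplices in a chain $z$, counted with multiplicity. We show:

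\begin{thmAlph}\label{A}
There is a constant $C = C(S)$ such that for $1 \leq k < d$, every $k$-cycle $z$ in $\CC$ is the boundary of a $(k+1)$-chain $b$ in $\CC$ with $\|b\| \leq C\|z\|$.
\end{thmAlph}

The case $k=1$ follows from Webb's theorem. A version for spheres and balls is given in Corollary~\ref{spheres}. In the remaining dimensions we prove the following.

\begin{thmAlph}\label{B}\leavevmode
\begin{enumerate}
\item For $k>d$, there is a function $f \colon \N \to \N$ such that every $k$-cycle $z$ in $\CC$ bounds a chain $b$ with $\|b\| \leq f(\|z\|)$.
\item Suppose $g \geq 2$ and $p \geq 1$. There are constants $c,E>0$ and null-homologous $d$-cycles $z_N$, for $N \in \N$, of uniformly bounded norm and lying in one bounded subset of $\CC$, such that every chain with boundary $z_N$ has at least $(N-2c)/E$ simplices.
\end{enumerate}
\end{thmAlph}

The curve complex is Gromov hyperbolic \cite{MM1}, and hyperbolic groups satisfy linear isoperimetric inequalities in all dimensions by work of Lang \cite{Lang} and Mineyev \cite{Mineyev}. Those results do not apply here because $\CC$ is not locally finite. In particular, cycles of bounded size can fall into infinitely many orbits under the mapping class group. For example, choose two intersecting curves in each of $k+1$ disjoint subsurfaces. They span a $k$-sphere with $2^{k+1}$ top simplices, and the intersection numbers can be arbitrarily large. Webb deals with short loops by a tightening procedure modelled on that of Masur and Minsky \cite{MM2} for geodesics. We use a different method, which works in all dimensions at once.

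The proof of Theorem~\ref{A} goes as follows. Given a cycle $z$ of bounded size, we lift it to the marking graph and fill it there, with no control on the size of the filling. We retract this filling to the hull of a set of markings containing the vertices of $z$. Every marking in the hull has bounded intersection with some curve from a list of bounded length (Proposition~\ref{cover}). Replacing markings by these curves gives a filling of $z$ on boundedly many vertices, in which adjacent curves have bounded intersection number. Harer's theorem then lets us make adjacent curves disjoint. This is carried out in Section~\ref{sec:bounded}. In Section~\ref{sec:main}, we use hyperbolicity and finite asymptotic dimension to cut an arbitrary cycle into linearly many cycles of bounded size. The case $k=d$ is treated in Section~\ref{sec:critical}.

If $g \leq 1$, or if $S$ is closed of genus two, then $d = \dim \CC$ and the only null-homologous $d$-cycle is zero. So our results decide whether an isoperimetric inequality exists for every $S$ and every $k \geq 1$, except in the first case below. We also do not determine the growth of the function $f$ in Theorem~\ref{B}.

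\begin{question}
If $S$ is closed of genus $g \geq 3$, does $\CC(S)$ satisfy an isoperimetric inequality for null-homologous $(2g-2)$-cycles? For general $S$ and $k>d$, can $f$ be taken to be linear?
\end{question}

\section{Background}

All constants are allowed to depend on $S$.

\subsection{Chains and carriers}
For a simplicial complex $X$ and a set of vertices $\Lambda$, let $X[\Lambda]$ be the full subcomplex spanned by $\Lambda$. Chains are oriented chains, so a simplicial map sends a simplex to zero if it identifies two of its vertices. Simplicial maps do not increase the norm $\|\cdot\|$.

An \emph{acyclic carrier} from $K$ to $X$ assigns to each simplex $\tau$ of $K$ a nonempty acyclic subcomplex $X_\tau \subset X$, such that $X_{\tau'} \subset X_\tau$ for $\tau' \subset \tau$. An augmentation-preserving chain map is \emph{carried} if it sends each $\tau$ to a chain in $X_\tau$. The acyclic carrier theorem says that a carried chain map on a subcomplex of $K$ extends to a carried chain map on $K$, and that any two carried chain maps are chain homotopic.

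\subsection{Curves and markings}
By a \emph{curve} we mean a vertex of $\CC$, and by a \emph{multicurve} a simplex. We write $i(\cdot,\cdot)$ for geometric intersection number. For $L \geq 0$, let $\CC_L$ be the complex whose simplices are the finite sets of curves with pairwise intersection numbers at most $L$. Thus $\CC = \CC_0 \subset \CC_L$. A set $\Delta$ of curves \emph{fills} if every curve has positive intersection number with some element of $\Delta$.

The graph $\CC^{(1)}$ is hyperbolic \cite{MM1} and has finite asymptotic dimension \cite{BF}. By Harer's theorem, $H_k(\CC) = 0$ for $k \geq 1$, $k \neq d$, and $H_d(\CC)$ is free abelian. The latter group is nonzero, see \cite{IJ}.

A \emph{marking} is a complete clean marking in the sense of \cite{MM2}. It consists of a pants decomposition, called its base, together with transversals. Let $\M$ be the set of markings with the metric $d_\M$ of the marking graph. This graph is connected and locally finite, and $\Mod(S)$ acts on it with finite stabilizers and finitely many orbits. Hence the intersection number of a base curve of $\mu$ with a base curve of $\nu$ is bounded in terms of $d_\M(\mu,\nu)$. For a multicurve $\sigma$, the \emph{product region} $\M_\sigma$ is the set of markings whose base contains $\sigma$. We set $\M_\emptyset = \M$.

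\subsection{Subsurface projections}
We recall some facts from \cite{MM2, Behrstock, BKMM}. A \emph{domain} is an isotopy class of connected essential subsurfaces other than a pair of pants. Annuli and $S$ itself are allowed. An annulus around a boundary curve of $Y$ is regarded as disjoint from $Y$. Two domains \emph{overlap} if they are neither disjoint nor nested.

A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. In that case it has a nonempty projection $\pi_Y$ to the curve graph of $Y$. The multicurve $\partial Y$ cuts $Z$ exactly when $Y \subsetneq Z$ or $Y$ and $Z$ overlap. A marking $\mu$ has nonempty projection to every $Y$, and $\pi_Y(\gamma) \subset \pi_Y(\mu)$ for each base curve $\gamma$ that cuts $Y$. When both projections are nonempty, put $d_Y(\mu,\nu) = \diam(\pi_Y(\mu) \cup \pi_Y(\nu))$. This satisfies the triangle inequality.

There is an integer $E \geq 1$ with the following properties.
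\begin{enumerate}
\item[(P1)] The projection of a multicurve or a marking has diameter at most $E$. For markings $\mu,\nu$, we have $d_Y(\mu,\nu) \leq E(d_\M(\mu,\nu)+1)$, and $d_Y(\mu,\nu) > E$ for only finitely many $Y$ \cite{MM2}.
\item[(P2)] (Behrstock inequality \cite{Behrstock}.) If $Y$ and $Z$ overlap, and $\mu$ is a marking or a multicurve cutting both, then $\min\{d_Y(\mu,\partial Z), d_Z(\mu,\partial Y)\} \leq E$.
\item[(P3)] (Bounded geodesic image \cite{MM2}.) If $Y \subsetneq Z$ and $\mu,\nu$ are markings with $d_Y(\mu,\nu) > E$, then every geodesic in the curve graph of $Z$ from a vertex of $\pi_Z(\mu)$ to a vertex of $\pi_Z(\nu)$ has a vertex that does not cut $Y$.
\end{enumerate}
The distance formula \cite[Theorem 6.12]{MM2} and its version for the distance to a product region \cite[Section 3]{BKMM} give the following.
\begin{enumerate}
\item[(P4)] For every $B$ there is $r$ such that the following holds for markings $\mu,\nu$ and curves $\gamma$. If $d_Y(\mu,\nu) \leq B$ for all $Y$, then $d_\M(\mu,\nu) \leq r$. If $d_Y(\gamma,\nu) \leq B$ for all $Y$ cut by $\gamma$, then $d_\M(\nu,\M_\gamma) \leq r$.
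\end{enumerate}
Given markings $\mu_1,\ldots,\mu_m$, Behrstock, Kleiner, Minsky and Mosher \cite[Section 5]{BKMM} construct a coarse retraction $q$ of $\M$ to their hull. For every $Y$, the set $\pi_Y(q(x))$ is uniformly close to a nearest point to $\pi_Y(x)$ on the union of the geodesics between the sets $\pi_Y(\mu_j)$. Since curve graphs are hyperbolic, this has the following consequences.
\begin{enumerate}
\item[(P5)] There is $B = B(m)$ such that for any $\mu_1,\ldots,\mu_m \in \M$ there is a map $q \colon \M \to \M$ satisfying, for all $x,y \in \M$ and all domains $Y$,
\begin{enumerate}
\item[(a)] $d_Y(\mu_1,q(x)) \leq \max_j d_Y(\mu_1,\mu_j) + B$,
\item[(b)] $d_Y(x,q(x)) \leq \min_j d_Y(x,\mu_j) + B$,
\item[(c)] $d_Y(q(x),q(y)) \leq d_Y(x,y) + B$.
\end{enumerate}
\end{enumerate}

\subsection{Rips complexes}
For a metric space $V$, the Rips complex $P_r(V)$ has a simplex for each finite subset of diameter at most $r$. We give $\M_\sigma$ the restriction of the metric $d_\M$.

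\begin{lemma}\label{coarsely acyclic}
For all $r$ and $k$ there is $r' \geq r$ such that for every multicurve $\sigma$, and for $\sigma = \emptyset$, the inclusion $P_r(\M_\sigma) \to P_{r'}(\M_\sigma)$ is zero on reduced homology in degrees at most $k$.
\end{lemma}
\begin{proof}
Mapping class groups are of type $FP_\infty$ (see \cite{Ivanov}). So is the stabilizer of $\sigma$, which is virtually an extension of a finite product of pure mapping class groups by a finitely generated free abelian group. This stabilizer acts on each $P_r(\M_\sigma)$ cocompactly and with finite stabilizers, and the union of these complexes over $r$ is contractible. Brown's criterion \cite[Theorem 2.2]{Brown} now gives $r'$ for the given $\sigma$. There are only finitely many orbits of multicurves, so one $r'$ works for all of them.
\end{proof}

\section{Filling cycles of bounded size}\label{sec:bounded}

In this section we prove the following theorem, which contains Theorem~\ref{B}(1).

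\begin{theorem}\label{bounded}
Let $k \geq 1$ and $k \neq d$. There is a nondecreasing function $f \colon \N \to \N$ such that every $k$-cycle $z$ in $\CC$ bounds a chain of norm at most $f(\|z\|)$.
\end{theorem}

The first lemma finds a product region near a marking $\nu$. Informally, we take the boundary of the last maximal domain in which a path from $\mu$ to $\nu$ makes large progress. The partial order in the proof is the standard one from \cite{MM2, BKMM}.

\begin{lemma}\label{last}
Let $K \geq 10E$ and let $\mu,\nu$ be markings with $d_S(\mu,\nu) \leq K$. Suppose that $\Y = \{Y : d_Y(\mu,\nu) > K\}$ is nonempty. Then there is $Y \in \Y$ such that
\begin{enumerate}
\item $d_Z(\partial Y,\mu) \leq K+2E$ for every $Z \supsetneq Y$, and
\item $d_Z(\partial Y,\nu) \leq K+2E$ for every $Z$ cut by $\partial Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Y$ is finite and does not contain $S$. For overlapping $Y,Z \in \Y$, write $Y \prec Z$ if $d_Y(\nu,\partial Z) \leq E$. By (P2), at least one of $Y \prec Z$ and $Z \prec Y$ holds. If $Y \prec Z$, then $d_Y(\mu,\partial Z) > K-E > E$. Applying (P2) again gives
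\begin{equation}\label{order}
Y \prec Z \quad \Longrightarrow \quad d_Z(\mu,\partial Y) \leq E \ \text{ and } \ d_Z(\nu,\partial Y) > K-E.
\end{equation}
Since $K-E > 2E$, it follows that for overlapping $Y,Z \in \Y$,
\begin{equation}\label{criterion}
d_Y(\nu,\partial Z) \leq 2E \quad \Longrightarrow \quad Y \prec Z.
\end{equation}

We check that $\prec$ is transitive. Suppose $Y \prec Z \prec W$. Then $d_Z(\mu,\partial Y) \leq E$ and $d_Z(\nu,\partial W) \leq E$, so $d_Z(\partial Y,\partial W) > K-2E > E$. By (P1), $\partial Y$ and $\partial W$ intersect, so $Y$ and $W$ overlap. By (P2) applied to $\partial W$, we have $d_Y(\partial W,\partial Z) \leq E$. Thus $d_Y(\nu,\partial W) \leq 2E$, and $Y \prec W$ by \eqref{criterion}. So $\prec$ is a strict partial order.

Let $\Y_{\max}$ be the set of elements of $\Y$ that are maximal under inclusion. Choose $Y \in \Y_{\max}$ such that no $Z \in \Y_{\max}$ satisfies $Y \prec Z$.

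Suppose $Z \supsetneq Y$. Then $Z \notin \Y$, so a geodesic from $\pi_Z(\mu)$ to $\pi_Z(\nu)$ has length at most $K$. By (P3), it has a vertex $\gamma$ that does not cut $Y$. Then $\gamma \cup \partial Y$ is a multicurve, so $d_Z(\gamma,\partial Y) \leq E$. As $d_Z(\gamma,\mu)$ and $d_Z(\gamma,\nu)$ are at most $K+E$, both (1) and (2) hold for $Z$.

Now suppose $Z$ overlaps $Y$ and $d_Z(\partial Y,\nu) > K+E$. Then $d_Y(\nu,\partial Z) \leq E$ by (P2). Hence $d_Y(\mu,\partial Z) > E$, so $d_Z(\mu,\partial Y) \leq E$, and therefore $Z \in \Y$. Choose $Z' \in \Y_{\max}$ containing $Z$. Since $Z$ overlaps $Y$, the domain $Z'$ is neither equal to $Y$ nor disjoint from it. Both are maximal, so they overlap. Since $\partial Z \cup \partial Z'$ is a multicurve, $d_Y(\nu,\partial Z') \leq 2E$. By \eqref{criterion}, $Y \prec Z'$, contradicting the choice of $Y$.
\end{proof}

The hull of finitely many markings can be arbitrarily large even when they are close in the curve graph. The next proposition shows that it is nevertheless covered by uniform neighborhoods of boundedly many product regions. Compare Bowditch's finiteness theorems for tight geodesics \cite{Bowditch}.

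\begin{proposition}\label{cover}
For all $m,R \in \N$ there are $N$ and $r$ such that the following holds. Let $\mu_1,\ldots,\mu_m$ be markings with $d_S(\mu_1,\mu_j) \leq R$ for all $j$. Then there is a set $\Gamma$ of at most $N$ curves such that every marking $\nu$ with
\begin{equation}\label{hull}
d_Y(\mu_1,\nu) \leq \max_j d_Y(\mu_1,\mu_j) + R \quad \text{for all domains } Y
\end{equation}
satisfies $d_\M(\nu,\M_\gamma) \leq r$ for some $\gamma \in \Gamma$.
\end{proposition}
\begin{proof}
Let $K = 2R+10E$. For each nonannular domain $Z$ and each $j$, fix a geodesic $g_{Z,j}$ in the curve graph of $Z$ from $\pi_Z(\mu_1)$ to $\pi_Z(\mu_j)$. Consider the vertices $\gamma$ of these geodesics that lie within $K+3E$ of the initial vertex. A \emph{child} of $Z$ is an annulus around such a $\gamma$, or a component of $Z \setminus \gamma$ that is not a pair of pants. Annuli have no children.

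A domain has at most $3m(K+3E+1)$ children. They are properly nested in it, and chains of properly nested domains have bounded length. So the set $\mathcal{D}$ of proper descendants of $S$ has size bounded in terms of $m$ and $R$. Let $\Gamma$ consist of the boundary curves of the domains in $\mathcal{D}$ and the base curves of $\mu_1$.

Let $\nu$ satisfy \eqref{hull}. Then $d_S(\mu_1,\nu) \leq 2R \leq K$. If $d_Y(\mu_1,\nu) \leq K$ for all $Y$, then by (P4) we may take $\gamma$ to be a base curve of $\mu_1$. Otherwise, let $Y$ be the domain given by Lemma~\ref{last} for $\mu_1$ and $\nu$.

We claim that $Y \in \mathcal{D}$. By \eqref{hull}, there is $j$ with $d_Y(\mu_1,\mu_j) > K-R > E$. Let $Z \supsetneq Y$. By (P3), some vertex $\gamma$ of $g_{Z,j}$ does not cut $Y$, and
\[
d_Z(\gamma,\mu_1) \leq d_Z(\gamma,\partial Y) + d_Z(\partial Y,\mu_1) \leq K+3E
\]
by Lemma~\ref{last}(1). Hence $Y$ is equal to, or nested in, a child of $Z$. Starting with $Z = S$ and repeating, we arrive at $Y$. This proves the claim.

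Let $\gamma \in \Gamma$ be a component of $\partial Y$. By Lemma~\ref{last}(2), $d_Z(\gamma,\nu) \leq K+2E$ for every $Z$ cut by $\gamma$. So (P4) bounds $d_\M(\nu,\M_\gamma)$.
\end{proof}

We can now fill a cycle using boundedly many curves, provided adjacent curves are allowed to intersect.

\begin{proposition}\label{fill in CL}
For all $m,k \geq 1$ there are $L$ and $N$ such that the following holds. Let $A$ be a set of at most $m$ curves, of diameter at most $m$ in $\CC^{(1)}$. Then $A$ is contained in a set $\Lambda$ of at most $N$ curves such that every $k$-cycle in $\CC[A]$ bounds in $\CC_L[\Lambda]$.
\end{proposition}
\begin{proof}
In this proof, `bounded' means bounded in terms of $m$, $k$ and $S$.

\emph{Step 1: lifting to markings.} Let $K'$ be the barycentric subdivision of $\CC[A]$. A simplex of $K'$ is a flag $\tau = (\sigma_0 \subset \cdots \subset \sigma_i)$, and we write $\min \tau = \sigma_0$. If $\tau'$ is a face of $\tau$, then $\min \tau' \supset \min \tau$, so $\M_{\min \tau'} \subset \M_{\min \tau}$.

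Send each vertex $\sigma$ of $K'$ to a marking in $\M_\sigma$, and extend one dimension at a time using Lemma~\ref{coarsely acyclic}. Since $\dim K' \leq \dim \CC$, we get a bounded $r_0$ and an augmentation-preserving chain map $\psi$ from $K'$ to $P_{r_0}(\M)$ that sends each $\tau$ to a chain in $P_{r_0}(\M_{\min \tau})$. By the same lemma, there is a bounded $r_1 \geq r_0$ such that every $k$-cycle in $P_{r_0}(\M)$ bounds in $P_{r_1}(\M)$.

\emph{Step 2: labelling markings by curves.} Write $A = \{\alpha_1,\ldots,\alpha_m\}$, allowing repetitions, and choose $\mu_j \in \M_{\alpha_j}$. Then $d_S(\mu_1,\mu_j) \leq m+2E$. Let $q$ and $B$ be as in (P5), and apply Proposition~\ref{cover} with an integer $R \geq \max\{B,m+2E\}$ to get $\Gamma$ and $r$. By (P5)(a), for each $x \in \M$ we can choose $\lambda(x) \in \Gamma$ with
\[
d_\M(q(x),\M_{\lambda(x)}) \leq r.
\]
We claim that there is a bounded $L$ such that
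\begin{enumerate}
\item[(i)] $i(\lambda(x),\lambda(y)) \leq L$ whenever $d_\M(x,y) \leq r_1$, and
\item[(ii)] $i(\alpha_j,\lambda(x)) \leq L$ whenever $x \in \M_{\alpha_j}$.
\end{enumerate}
In case (i), (P1) and (P5)(c) bound $d_Y(q(x),q(y))$ for all $Y$, so (P4) bounds $d_\M(q(x),q(y))$. In case (ii), let $Y$ be cut by $\alpha_j$. Both $\pi_Y(x)$ and $\pi_Y(\mu_j)$ contain $\pi_Y(\alpha_j)$, so $d_Y(x,\mu_j) \leq 2E$. Then (P5)(b) gives $d_Y(\alpha_j,q(x)) \leq 2E+B$, so (P4) bounds $d_\M(q(x),\M_{\alpha_j})$. In both cases the two curves are base curves of markings at bounded distance, which proves the claim.

Let $\Lambda = A \cup \Gamma$ and $X = \CC_L[\Lambda]$. By (i), $\lambda$ is a simplicial map $P_{r_1}(\M) \to X$.

\emph{Step 3: comparison with the original cycle.} For a simplex $\tau$ of $K'$, let $X_\tau$ be the full subcomplex of $X$ on the curves $\beta$ with $i(\alpha,\beta) \leq L$ for all $\alpha \in \min \tau$. It is a cone with apex any curve of $\min \tau$, and $X_{\tau'} \subset X_\tau$ for $\tau' \subset \tau$. So this is an acyclic carrier. By (ii), it carries $\lambda_*\psi$.

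Choose a curve $v(\sigma) \in \sigma$ for every simplex $\sigma$ of $\CC[A]$. This defines a simplicial map $v \colon K' \to \CC[A]$, and $v_*$ is also carried, because the curves occurring in a flag are pairwise disjoint. Hence $v_*$ and $\lambda_*\psi$ are chain homotopic in $X$.

Let $z$ be a $k$-cycle in $\CC[A]$ and $\sd z$ its subdivision. Then $z = v_*(\sd z)$ is homologous in $X$ to $\lambda_*\psi(\sd z)$. The latter bounds in $X$, since $\psi(\sd z)$ bounds in $P_{r_1}(\M)$.
\end{proof}

It remains to remove the intersections. This is the only step that uses $k \neq d$.

\begin{proposition}\label{resolve}
Let $k \geq 1$ and $k \neq d$. For all $L$ and $N$ there is $N'$ such that the following holds. If $\Lambda$ is a set of at most $N$ curves and a $k$-cycle $z$ in $\CC[\Lambda]$ bounds in $\CC_L[\Lambda]$, then $z$ bounds in a subcomplex of $\CC$ with at most $N'$ vertices.
\end{proposition}
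\begin{proof}
Fix a complete hyperbolic metric of finite area on $S$. For a nonempty finite set $\Delta$ of curves, take a regular neighborhood of the union of their geodesic representatives, and let $\operatorname{bd}(\Delta)$ be the set of isotopy classes of its essential boundary components. If $\Delta$ does not fill, this is a nonempty multicurve. In that case define
\[
Q(\Delta) = \CC\Bigl[\,\bigcup_{\emptyset \neq \Delta' \subset \Delta} \operatorname{bd}(\Delta')\Bigr].
\]
For $\Delta' \subset \Delta$ the neighborhoods can be taken nested, so $\operatorname{bd}(\Delta')$ and $\operatorname{bd}(\Delta)$ have intersection number zero. Thus $Q(\Delta)$ is a cone with apex any curve of $\operatorname{bd}(\Delta)$. If $\Delta$ is a multicurve, then $Q(\Delta)$ is the simplex $\Delta$.

Let $X = \CC_L[\Lambda]$, and let $X_0$ be the subcomplex of simplices that do not fill. It contains $\CC[\Lambda]$. By the acyclic carrier theorem, there is a chain map $\varphi$ from $X_0$ to $\CC$ which is carried by $Q$ and is the identity on $\CC[\Lambda]$. Its image lies in a subcomplex with at most $2^N(3g-3+p)$ vertices.

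Form a graph whose vertices are the filling simplices of $X$, joining two of them if one contains the other. Call its components \emph{clusters}. Write $z = \partial b$ in $X$, and decompose
\[
b = b_0 + \sum_{\mathcal{B}} b_{\mathcal{B}},
\]
where $b_0$ lies in $X_0$ and $b_{\mathcal{B}}$ is the part of $b$ on the simplices of the cluster $\mathcal{B}$. A filling $k$-simplex in $\mathcal{B}$ is a face only of simplices in $\mathcal{B}$. So its coefficient in $\partial b_{\mathcal{B}}$ equals its coefficient in $z$, which is zero. Therefore each $\partial b_{\mathcal{B}}$ is a cycle in $X_0$, and
\begin{equation}\label{decomposition}
z = \varphi(z) = \partial\varphi(b_0) + \sum_{\mathcal{B}} \varphi(\partial b_{\mathcal{B}}).
\end{equation}

Let $\Lambda_{\mathcal{B}}$ be the set of curves occurring in $\mathcal{B}$. We claim that, given $L$ and $N$, there are finitely many possibilities for $\Lambda_{\mathcal{B}}$ up to $\Mod(S)$. There are finitely many orbits of filling simplices of $\CC_L$ with at most $N$ vertices, since each gives a graph of bounded size cutting $S$ into discs and once-punctured discs. Only finitely many curves intersect every curve of a given filling set at most $L$ times, so a filling simplex lies in finitely many simplices of $\CC_L$. A cluster is connected and has at most $2^N$ elements, so the claim follows.

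The cycle $\varphi(\partial b_{\mathcal{B}})$ lies in the finite complex $Q_{\mathcal{B}} = \bigcup Q(\Delta)$, where the union is over the nonempty subsets $\Delta \subset \Lambda_{\mathcal{B}}$ that do not fill. By the claim, the complexes $Q_{\mathcal{B}}$ belong to finitely many orbits, determined by $L$ and $N$. The group of $k$-cycles of $Q_{\mathcal{B}}$ is finitely generated and $H_k(\CC) = 0$, so all these cycles bound in one finite subcomplex of $\CC$. We choose such a subcomplex for one representative of each orbit and translate it. Thus every $\varphi(\partial b_{\mathcal{B}})$ bounds in a subcomplex with boundedly many vertices. There are at most $2^N$ clusters, so \eqref{decomposition} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $\|z\| \leq V$. The restriction of $z$ to each component of its support is a cycle, and there are at most $V$ components. So we may assume that the support is connected. It then has at most $m = (k+1)V$ vertices and diameter at most $m$. By Propositions~\ref{fill in CL} and~\ref{resolve}, $z$ bounds in a subcomplex $K \subset \CC$ whose number of vertices is bounded in terms of $V$. Up to isomorphism, there are only finitely many such pairs $(K,z)$ with $\|z\| \leq V$. Choosing a filling for each pair gives the required bound.
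\end{proof}

\section{Proof of the main theorem}\label{sec:main}

To pass from Theorem~\ref{bounded} to a linear bound, we need a coarse linear inequality that does not assume local finiteness. We derive it from finite asymptotic dimension. Related dimension hypotheses are used for filling inequalities in Hadamard spaces in \cite{LSU, Peteranderl}.

Recall that a metric space has asymptotic dimension at most $n$ if, for every $s$, it is covered by $n+1$ families of uniformly bounded sets such that distinct sets in one family are more than $s$ apart.

\begin{proposition}\label{rips}
Let $V$ be the vertex set of a connected hyperbolic graph of asymptotic dimension at most $n$. There is $D$ such that for $k \geq 2$, every $k$-cycle $z$ in $P_1(V)$ bounds a chain in $P_D(V)$ of norm at most $(k+1)(n+1)\|z\|$.
\end{proposition}
\begin{proof}
Fix $o \in V$ and let $h(x) = d_V(o,x)$. For each $x \in V$, fix a geodesic from $o$ to $x$, and let $x[t]$ be its vertex at distance $t$ from $o$. The Gromov product of $x$ and $y$ at $o$ is at least $h(x) - d_V(x,y)$. So by hyperbolicity there is an integer $\delta \geq 1$ such that
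\begin{equation}\label{thin}
d_V(x[t],y[t]) \leq \delta \quad \text{for } 0 \leq t \leq \max\{h(x) - d_V(x,y),0\}.
\end{equation}
Let $D_0 = 3\delta+1$. Let $W \subset P_{D_0}(V)$ be the subcomplex of simplices on which $h$ varies by at most one. It contains $P_1(V)$.

Choose families $\mathcal{U}_0,\ldots,\mathcal{U}_n$ as in the definition of asymptotic dimension, with $s = 2D_0$. Let $U^+$ be the $D_0$-neighborhood of a set $U$ in one of the families. The sets $U^+$ from one family are pairwise disjoint, and all the $U^+$ have diameter at most some integer $B$. Choose a point in each $U^+$. Let $\rho_i(x)$ be the chosen point of $U^+$ if $x \in U^+$ for some $U \in \mathcal{U}_i$, and let $\rho_i(x) = x$ otherwise. With $R = B + D_0 + 1$, define
\[
t(x) = \max\{h(x)-R,0\}, \qquad \Phi_i(x) = \rho_i(x)[t(x)].
\]
By \eqref{thin}, $\Phi_i(x)$ is within $\delta$ of $x[t(x)]$. In particular, $d_V(x,\Phi_i(x)) \leq R+\delta$.

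Suppose $x$ and $y$ are adjacent in $W$. Then $|t(x)-t(y)| \leq 1$, and \eqref{thin} gives $d_V(x[t(x)],y[t(y)]) \leq \delta+1$. Hence $d_V(\Phi_i(x),\Phi_i(y)) \leq 3\delta+1 = D_0$. Since $h(\Phi_i(x)) = t(x)$, this shows that $\Phi_i$ is a simplicial map $W \to W$.

If a simplex of $W$ has a vertex in $U \in \mathcal{U}_i$, then it is contained in $U^+$. On this simplex $\rho_i$ is constant and $t$ takes at most two values, so its image under $\Phi_i$ has at most two vertices. As $k \geq 2$, every $k$-simplex of $W$ is therefore sent to zero by at least one of the $n+1$ chain maps $(\Phi_i)_*$. It follows that for every $k$-cycle $y$ in $W$ there is $i$ with
\[
\|(\Phi_i)_*y\| \leq \frac{n}{n+1}\|y\|.
\]
Let $D = D_0 + 2(R+\delta)$. For each simplex $\tau$ of $W$, the set $\tau \cup \Phi_i(\tau)$ is a simplex of $P_D(V)$. So the prism operator gives a chain in $P_D(V)$ of norm at most $(k+1)\|y\|$ with boundary $y - (\Phi_i)_*y$.

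Apply this repeatedly, starting with $y = z$. The norms are integers and decrease geometrically, so we reach the zero cycle. The prisms add up to a filling of $z$ of norm at most
\[
(k+1)\sum_{j \geq 0}\Bigl(\frac{n}{n+1}\Bigr)^j\|z\| = (k+1)(n+1)\|z\|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A $1$-cycle $z$ is a sum of loops of total length $\|z\|$, so for $k=1<d$ the statement follows from Webb's theorem \cite{Webb}. Assume $2 \leq k < d$.

Let $V$ be the vertex set of $\CC^{(1)}$. Then $P_1(V) = \CC$, and Proposition~\ref{rips} applies by \cite{MM1, BF}. Let $D$ be the resulting constant. We construct a chain map $\Theta$ from the $d$-skeleton of $P_D(V)$ to $\CC$, together with constants $C_i$, such that $\Theta$ is the identity on simplices of $\CC$ and $\|\Theta(\tau)\| \leq C_i$ for each $i$-simplex $\tau$.

Send each vertex to itself and each edge to a geodesic between its endpoints, so that $C_1 = D$. Suppose $\Theta$ is defined up to dimension $i$, where $1 \leq i < d$, and let $\tau$ be an $(i+1)$-simplex. If $\tau$ lies in $\CC$, put $\Theta(\tau) = \tau$. Otherwise, $\Theta(\partial\tau)$ is an $i$-cycle of norm at most $(i+2)C_i$. By Theorem~\ref{bounded}, it has a filling whose norm is bounded independently of $\tau$, and we take this to be $\Theta(\tau)$. This completes the construction.

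Now let $z$ be a $k$-cycle in $\CC$. By Proposition~\ref{rips}, $z = \partial b$ in $P_D(V)$ with $\|b\| \leq (k+1)(n+1)\|z\|$. Since $k+1 \leq d$, we have $z = \Theta(z) = \partial\Theta(b)$ and
\[
\|\Theta(b)\| \leq C_{k+1}(k+1)(n+1)\|z\|. \qedhere
\]
\end{proof}

As usual, the Hurewicz theorem turns this into a statement about spheres. Following \cite{BBFS}, a map from a $(k+1)$-ball to $\CC^{(k+1)}$ is \emph{admissible of volume $v$} if the preimage of the open $(k+1)$-simplices consists of $v$ disjoint open balls, each mapped homeomorphically onto an open simplex.

\begin{corollary}\label{spheres}
Let $2 \leq k < d$, and let $P$ be a triangulated $k$-sphere with $m$ top simplices. Every simplicial map $\phi \colon P \to \CC$ extends to an admissible map of the $(k+1)$-ball of volume at most $Cm$.
\end{corollary}
\begin{proof}
By Theorem~\ref{A}, $\phi_*[P] = \partial b$ with $\|b\| \leq Cm$. The skeleton $\CC^{(k)}$ is $(k-1)$-connected, so the Hurewicz map identifies $\pi_k(\CC^{(k)})$ with the group of $k$-cycles. Hence $\phi$ is homotopic in $\CC^{(k)}$ to a sum of $\|b\|$ boundaries of oriented $(k+1)$-simplices. Thus $\phi$ extends to a map into $\CC^{(k)}$ of a ball with $\|b\|$ open balls removed, and we fill the holes with these simplices.
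\end{proof}

\section{The case \texorpdfstring{$k=d$}{k=d}}\label{sec:critical}

In this section we prove Theorem~\ref{B}(2), so let $g \geq 2$ and $p \geq 1$. In the closed surface of genus $g$, take an annular neighborhood $U$ of a nonseparating curve, and place all $p$ punctures in its interior. The boundary components $a$ and $a'$ of $U$ are distinct curves on $S$. Let
\[
t = T_aT_{a'}^{-1},
\]
where $T_a$ denotes the Dehn twist about $a$. We first find a homology class fixed by $t$.

We use the following result of Harer \cite{Harer}; see \cite{KLS} for another proof. Let $S'$ be obtained from $S$ by filling in a puncture $x$. Let $A$ be the set of curves bounding a disc that contains $x$ and exactly one other puncture, and let $\CC^\circ$ be the full subcomplex of $\CC$ on the remaining curves. Then the forgetful map $F \colon \CC^\circ \to \CC(S')$ is a homotopy equivalence.

\begin{lemma}\label{fixed}
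There is a nonzero class in $H_d(\CC)$ fixed by $t$.
\end{lemma}
\begin{proof}
We induct on $p$. If $p = 1$, then $\CC^\circ = \CC$, and $t$ becomes trivial on $S'$. So $t$ acts trivially on the nonzero group $H_d(\CC)$.

Let $p \geq 2$. Then $d(S') = d-1$, and $t$ induces the corresponding mapping class $t'$ of $S'$. Any two distinct curves in $A$ intersect. Hence $\CC$ is obtained from $\CC^\circ$ by attaching a cone on $\lk(\alpha) \subset \CC^\circ$ for each $\alpha \in A$. Since $H_d(\CC^\circ) = 0$, the sequence of the pair gives an exact sequence
\[
0 \to H_d(\CC) \to \bigoplus_{\alpha \in A} H_{d-1}(\lk(\alpha)) \to H_{d-1}(\CC^\circ).
\]
The map $F$ restricts to an isomorphism $\lk(\alpha) \to \CC(S')$. Using $F$, we therefore identify $H_d(\CC)$ with the kernel of the map
\[
\Z[A] \otimes H_{d-1}(\CC(S')) \to H_{d-1}(\CC(S')), \qquad \alpha \otimes y \mapsto y.
\]
Under this identification, $t$ sends $\alpha \otimes y$ to $t\alpha \otimes t'y$. Since $U$ contains at least two punctures, it contains two distinct curves $\alpha,\alpha' \in A$, and both are fixed by $t$. By induction, $t'$ fixes some $y \neq 0$. Then $(\alpha-\alpha') \otimes y$ is the required class.
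\end{proof}

To bound fillings from below, we use a coarsely Lipschitz integer-valued function that measures twisting. Gupta \cite{Gupta} uses a function of this kind, defined on the link of a vertex, for loops in the free factor complex. Here the function is defined on the curves that intersect $a$, and we pair its level sets with a cocycle.

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Let $z$ be a cycle representing the class from Lemma~\ref{fixed}, and put
\[
z_N = t^Nz - z.
\]
These cycles are null-homologous and have norm at most $2\|z\|$. Since $t$ fixes $a$, they all lie in one ball around $a$.

Choose a curve $\eta$ that intersects $a$ and is disjoint from $a'$. For a curve $\beta$ intersecting $a$, let $\tw(\beta) = d_a(\eta,\beta)$, where $d_a$ is the projection distance for the annulus around $a$. By (P1), if $\beta$ and $\beta'$ are disjoint and both intersect $a$, then
\begin{equation}\label{lipschitz}
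|\tw(\beta) - \tw(\beta')| \leq E.
\end{equation}
After increasing $E$, we have $d_a(\beta,T_a^N\beta) \geq N-E$ \cite[Section 2.4]{MM2}. The twist $T_{a'}$ fixes $a$ and $\eta$ and commutes with $T_a$, so
\[
\tw(t^N\beta) = \tw(T_a^N\beta) \geq N - E - \tw(\beta).
\]
Hence there is an integer $c$ such that, among the vertices that intersect $a$, those of $z$ have $\tw \leq c$ and those of $t^Nz$ have $\tw \geq N-c$.

Since $H_d(\CC)$ is free abelian, there is an integral $d$-cocycle $u$ with $u(z) \neq 0$. The star of $a$ is contractible, so after adding a coboundary we may assume that $u$ vanishes on it. Thus every simplex on which $u$ is nonzero has a vertex intersecting $a$.

Order the curves so that those intersecting $a$ precede all the others. For $j \in \Z$, let $h_j(\beta) = 1$ if $\beta$ intersects $a$ and $\tw(\beta) \geq j$, and let $h_j(\beta) = 0$ otherwise. Define a $d$-cochain by
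\[
u_j(v_0,\ldots,v_d) = h_j(v_0)\,u(v_0,\ldots,v_d) \qquad \text{for } v_0 < \cdots < v_d.
\]
For $c < j \leq N-c$, we have $u_j(z) = 0$ and $u_j(t^Nz) = u(t^Nz) = u(z)$. So if $\partial b = z_N$, then
\[
(\delta u_j)(b) = u_j(z_N) = u(z) \neq 0.
\]
Thus for each of these $N-2c$ values of $j$, some simplex of $b$ lies in the support of $\delta u_j$.

On the other hand, since $u$ is a cocycle,
\[
\delta u_j(v_0,\ldots,v_{d+1}) = \bigl(h_j(v_1) - h_j(v_0)\bigr)\,u(v_1,\ldots,v_{d+1}).
\]
If this is nonzero, then one of $v_1,\ldots,v_{d+1}$ intersects $a$. By the choice of order, $v_0$ and $v_1$ then both intersect $a$, and exactly one of them has $\tw \geq j$. By \eqref{lipschitz}, a given simplex can have this property for at most $E$ values of $j$. Therefore $b$ has at least $(N-2c)/E$ simplices.
\end{proof}

\end{document}
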